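\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hamm}{\mathcal{H}}
\newcommand{\MAV}{\textsc{Minimax Approval Voting}\xspace}
\newcommand{\CS}{\textsc{Closest String}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohstar}{\mathcal{O}^\star}
\newcommand{\eps}{\epsilon}

\title{Tight Exponents for Exact and Approximate\\ Minimax Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponents for \MAV parameterized by the distance $d$.
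First, we solve the problem in time
$\Ohstar\big(\big(\frac{(1+o(1))d}{e\ln d}\big)^d\big)$,
improving on $\Ohstar(d^{2d})$.
Second, we give a deterministic $(1+\eps)$-approximation in time
$\Ohstar\big(\big(\frac{2+o(1)}{\eps\ln(1/\eps)}\big)^d\big)$,
improving on the randomized $\Ohstar((3/\eps)^{2d})$ scheme of Cygan, Kowalik,
Soca{\l}a and Sornat [JAIR 2018].
Third, we show that neither exponent can be lowered, unless satisfiability of
polynomial-size CNF formulas of unbounded width can be decided exponentially
faster than by exhaustive search. Under this assumption there is no
$\Ohstar(d^{(1-\delta)d})$-time algorithm, and for every sufficiently small
\emph{fixed} $\eps$ the base of our approximation scheme is optimal up to a
factor polylogarithmic in $1/\eps$. The lower bounds do not rely on the recently
refuted Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

In an approval-based committee election each of $n$ voters names a subset of $m$
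candidates, and $k$ candidates have to be elected. The minimax rule of Brams,
Kilgour and Sanver~\cite{BKS} protects the least satisfied voter: it elects a
committee whose largest Hamming distance to a vote is as small as possible.
An instance of \MAV consists of a multiset $S$ of $n$ strings from $\{0,1\}^m$ and
integers $k$ and $d$. We have to decide whether some string with exactly $k$ ones
lies within distance $d$ of all the votes. Without the condition on the number of
ones, this is the binary \CS problem. We study how the running time must depend
on $d$, both for exact and for approximate solutions.

\paragraph{Previous results on \MAV}
Byrka and Sornat~\cite{BS} gave the first PTAS. Misra, Nabeel and
Singh~\cite{MNS} proved fixed-parameter tractability with respect to $d$. They
stated the running time\footnote{$\Ohstar$ hides a polynomial in the input size.
Its degree is independent of $d$ and $\eps$.} $\Ohstar(d^d)$, but Cygan, Kowalik,
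Soca{\l}a and Sornat~\cite{CKSS} observed that the analysis supports only
$\Ohstar(d^{2d})$. The latter is also the bound recorded in the
monograph~\cite{LS}.

The paper~\cite{CKSS} is the starting point of our work. It gives a faster PTAS
and a randomized parameterized approximation scheme with running time
$\Ohstar((3/\eps)^{2d})$. It also reduces \textsc{$k\times k$-Clique}~\cite{LMS}
to \MAV, and thereby excludes time $\Ohstar(2^{o(d\log d)})$ under the Exponential
Time Hypothesis (ETH). This leaves the constant in the exponent open. Moreover,
the lower bound carries over to approximation by taking $\eps=1/(d+1)$, which
says nothing about a fixed accuracy $\eps$.

\paragraph{Previous results on \CS}
Gramm, Niedermeier and Rossmanith~\cite{GNR} solved \CS in time $\Ohstar(d^d)$,
and Ma and Sun~\cite{MS} achieved $\Ohstar(2^{\Oh(d)})$ for fixed alphabets. For
binary strings, Fischer and Habib~\cite{FH} recently reached randomized time
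$\Ohstar(4^d)$. Lower bounds for approximation schemes were shown by Cygan,
Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{CLPPS}.

\paragraph{Previous results on satisfiability}
Two manuscripts of October 2026~\cite{OpenAI,Claude} refute ETH, and hence also
its strong form, by giving subexponential algorithms for CNF formulas of any fixed
width. See~\cite{MIT} for a discussion of the consequences. The reduction
of~\cite{CKSS} is of course still correct, and its conclusion holds under
Szeider's $k\times k$ Clique Hypothesis (see~\cite{MIT}). To determine the
constant in the exponent we use the following assumption on formulas of
\emph{unbounded} width.

\begin{quote}
\textbf{CNF-SETH.} For every $\delta>0$ there is a constant $c$ such that
satisfiability of CNF formulas with $N$ variables and at most $N^c$ clauses cannot
be decided in time $\Oh(2^{(1-\delta)N})$.
\end{quote}

Algorithms for fixed width do not contradict this statement, and to our knowledge
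it is open. It is formally stronger than the variant in~\cite{CDL}, where the
number of clauses is unrestricted.

\paragraph{Our results}
We give a deterministic algorithm (Theorem~\ref{thm:alg}) that solves \MAV
exactly, or within a factor of $1+\eps$, in time
\[
\Ohstar\left(\left(\frac{(1+o(1))\,d}{e\ln d}\right)^{d}\right)
\qquad\text{and}\qquad
\Ohstar\left(\left(\frac{2+o(1)}{\eps\ln(1/\eps)}\right)^{d}\right),
\]
respectively. Here $o(1)$ refers to $d\to\infty$ in the first bound and to
$\eps\to0$ in the second. Both bounds are asymptotically below the square roots of
the previous ones.

We also prove that, under CNF-SETH, both exponents are optimal
(Theorem~\ref{thm:lower}). For no $\delta>0$ is there an exact algorithm with
running time $\Ohstar(d^{(1-\delta)d})$. Time $\Ohstar((1/\eps)^{(1-\delta)d})$ is
impossible at all the intermediate scales, that is, for every sufficiently regular
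function $\eps=\eps(d)\ge1/d$ that tends to zero. Finally, for each sufficiently
small constant $\eps$, the infimum of all $B$ for which a $(1+\eps)$-approximation
can be found in time $\Ohstar(B^d)$ lies between
\[
\frac{1}{\eps\log^6(1/\eps)}
\qquad\text{and}\qquad
\frac{2+o(1)}{\eps\ln(1/\eps)}.
\]

The lower bound for constant $\eps$ takes most of the work. The natural way to
create a gap is to split the variables into groups and protect each group by an
error-correcting code. A clause of width $w$ then reads up to $w$ codewords, and a
satisfying assignment may differ from a falsifying one in just one of them. So the
gap shrinks by a factor of $w$, and after the refutation of ETH we cannot take $w$
to be a constant. We overcome this by constructing a code of rate close to $1$ in
which \emph{any} $w$ coordinates lie in a set of small constant density on which
the code has constant relative distance. This holds even for $w$ polynomial in the
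length of the code.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects notation and standard tools. The code is
constructed in Section~\ref{sec:code} and used in Section~\ref{sec:lower} to prove
the lower bounds. Section~\ref{sec:alg} contains the algorithm and can be read
independently of these two. Open problems are listed in Section~\ref{sec:further}.

\section{Definitions and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. The Hamming
distance, over any alphabet, is denoted by $\hamm$, and $z|_T$ is the restriction
of a string $z$ to a set $T$ of coordinates. We identify binary strings of length
$m$ with subsets of $[m]$, so that
\begin{equation}\label{eq:ham}
\hamm(x,s)=|x|+|s|-2|x\cap s|.
\end{equation}
Let $\hamm(x,S)=\max_{s\in S}\hamm(x,s)$ and $\OPT=\min_{|x|=k}\hamm(x,S)$. In the
\emph{$\eps$-gap problem} we are given $(S,k,d)$, and must accept if $\OPT\le d$
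and reject if $\OPT>(1+\eps)d$. As in~\cite{CKSS}, a \emph{$k$-completion} of
$y\subseteq[m]$ is a $k$-element superset of $y$ if $|y|\le k$, and a $k$-element
subset of $y$ otherwise.

We need a few textbook facts on codes over a finite field $\F$. A linear code of
dimension $\kappa$ has an \emph{information set}: a set of $\kappa$ coordinates on
which any values extend to a unique codeword. For $J_0\le J\le|\F|$, the
Reed--Solomon code of length $J$ and dimension $J_0$ has distance $J-J_0+1$ and
information set $[J_0]$. The \emph{tensor product} of two linear codes consists of
the matrices with all columns in the first code and all rows in the second. The
product of their information sets is an information set of the tensor product. We
also use the Gilbert--Varshamov bound in the following form.

\begin{lemma}\label{lem:gv}
Let $a\ge3$ and $b\ge1$ be integers and $q=2^a$. In time $q^{\Oh(b)}$ one can
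construct a map $E\colon\{0,1\}^{(a-2)b}\to[q]^b$ such that
$\hamm(E(v),E(v'))>b/a$ whenever $v\ne v'$.
\end{lemma}

\begin{proof}
A ball of radius $\lfloor b/a\rfloor$ in $[q]^b$ has at most $2^bq^{b/a}=2^{2b}$
points. Repeatedly picking a point and deleting the ball around it therefore
yields at least $2^{(a-2)b}$ points.
\end{proof}

A CNF formula on $N$ variables is \emph{narrow} if its clauses are distinct and
each has at most $w=\lfloor\log^2N\rfloor$ literals. Such a formula has
$2^{\Oh(\log^3N)}$ clauses. The next lemma is Schuler's width
reduction~\cite{Schuler}.

\begin{lemma}\label{lem:narrow}
Assuming CNF-SETH, for no $\delta>0$ can satisfiability of narrow formulas be
decided in time $\Oh(2^{(1-\delta)N})$.
\end{lemma}

\begin{proof}
Take a formula with at most $N^c$ clauses, none of which repeats a variable. While
some clause has more than $w$ literals, branch as follows: either shorten the
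clause to its first $w$ literals, or set these literals to false and simplify. A
path in the branching tree has at most $N^c$ steps of the first kind and at most
$N/w$ of the second. So there are at most $(N^c+N+1)^{N/w}=2^{o(N)}$ leaves. Each
leaf gives a narrow formula, which we regard as a formula on all $N$ variables,
and the input is satisfiable if and only if one of these is. An algorithm as in
the statement would thus give time $\Oh(2^{(1-\delta/2)N})$ for every $c$.
\end{proof}

\section{A code for wide clauses}\label{sec:code}

In this section we construct the code announced in the introduction. The sets on
which it has large distance are zero sets of low-degree polynomials with values in
a subfield. Polynomials of this kind were used by Guruswami and Rudra~\cite{GR} to
show limits to list recovery of Reed--Solomon codes. We use a sparser family of
them, which lets us bound the number of parity checks by the binary digit count
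that underlies the lifted codes of Guo, Kopparty and Sudan~\cite{GKS}.

\begin{lemma}\label{lem:code}
Let $\mu\ge2$ and $1\le u\le\ell$ be integers. Put $Q=2^\ell$, $\nu=Q^\mu$ and
$\Delta=\nu/(Q2^u)$, and let $\F$ be the field with $\nu$ elements. There is an
$\F$-linear space $C$ of functions $\F\to\F$, of dimension at least
$(1-2(3/4)^u)\nu$, with the following property. For every $W\subseteq\F$ with
$|W|\le2^{\lfloor\mu/2\rfloor}-2$ there are sets $Z,T_0,\dots,T_Q\subseteq\F$ such
that
\begin{enumerate}[(a)]
\item $W\subseteq Z$, and $T_i\cap T_j=Z$ for all $i\ne j$;
\item $|Z|\le\frac{\nu}{Q(Q-1)}$, and $|T_i|\le 2\nu/Q$ for all $i$;
\item for all $i$, every $f\in C$ either vanishes on $T_i$ or is nonzero at more
than $\Delta$ points of $T_i$.
\end{enumerate}
A basis of $C$, and the sets for a given $W$, can be computed in time polynomial
in $\nu$.
\end{lemma}

\begin{proof}
\emph{The code.} Write the integers $0\le\alpha<\nu$ with $\mu$ digits in base
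$Q$, and view each digit as a string of $\ell$ bits. Let $\Gamma$ be the set of
those $\alpha$ whose two leading digits have no $1$ in a common position. With the
convention $0^0=1$, define
\[
C=\Big\{f\colon\F\to\F\ :\ \sum_{x\in\F}f(x)\,x^{\alpha+j}=0
\text{ for all }\alpha\in\Gamma\text{ and }0\le j<\Delta\Big\}.
\]
The number $\lfloor\alpha/\Delta\rfloor$ consists of the leading digit of $\alpha$
and the top $u$ bits of the next digit. Hence it takes at most $2^{\ell-u}3^u$
values on $\Gamma$. Each value confines $\alpha+j$ to an interval of $2\Delta$
integers. So $C$ is defined by at most
$2\Delta\cdot2^{\ell-u}3^u=2(3/4)^u\nu$ distinct linear equations, which gives the
bound on its dimension.

\emph{The sets.} Let $\Lambda$ consist of the numbers $\sum_{i\in I}Q^i$, where
$I\subseteq\{0,\dots,\mu-1\}$ has no two elements that are consecutive modulo
$\mu$. Then $|\Lambda|\ge2^{\lfloor\mu/2\rfloor}$ and
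\begin{equation}\label{eq:deg}
\max\Lambda\le Q^{\mu-1}+Q^{\mu-3}+\dots\le\frac{\nu Q}{Q^2-1}<\nu .
\end{equation}
Let $V$ be the $\F$-span of the functions $x\mapsto x^\alpha$ for
$\alpha\in\Lambda$. By~\eqref{eq:deg} it has dimension $|\Lambda|$. Since
$x^{Q^\mu}=x$ on $\F$, raising $x^\alpha$ to the power $Q$ shifts the set $I$
cyclically. Thus $V$ is closed under $g\mapsto g^Q$.

Let $G$ be the set of functions in $V$ whose values all lie in the subfield
$\F_Q$. It is a vector space over $\F_Q$. For $g\in V$ the trace
$\Tr(g)=g+g^Q+\dots+g^{Q^{\mu-1}}$ belongs to $G$. If $(\omega_i)$ and
$(\omega_i^*)$ are trace-dual bases of $\F$ over $\F_Q$, then
$g=\sum_i\omega_i^*\Tr(\omega_ig)$. So $G$ spans $V$ over $\F$, and therefore
$\dim_{\F_Q}G\ge|\Lambda|\ge|W|+2$.

Vanishing at a given point is a single $\F_Q$-linear condition on $G$. Hence there
are $\F_Q$-linearly independent $g_1,g_2\in G$ that vanish on $W$. Let $Z$ be the
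set of their common zeros. Let $T_0,\dots,T_Q$ be the zero sets of the $Q+1$
nonzero functions $g_2$ and $g_1+\gamma g_2$, for $\gamma\in\F_Q$. A point of $Z$
lies in every $T_i$. A point $x\notin Z$ lies in exactly one, because
$(g_1(x),g_2(x))$ is a nonzero vector of $\F_Q^2$. This proves~(a).
By~\eqref{eq:deg} we have $|T_i|\le\nu Q/(Q^2-1)\le2\nu/Q$. Consequently
\[
\nu+Q|Z|=\sum_{i=0}^Q|T_i|\le\frac{\nu Q}{Q-1},
\]
which completes the proof of~(b).

\emph{The distance.} Let $T$ be the zero set of some $g\in G$. As $g$ takes values
in $\F_Q$, the indicator function of $T$ is
\[
1-g^{Q-1}=1-\prod_{j=0}^{\ell-1}g^{2^j}.
\]
In characteristic two, all exponents of the polynomial $g^{2^j}$ lie in
$2^j\Lambda$. So every exponent of the product has the form $\sum_j2^j\alpha_j$
with $\alpha_j=\sum_{i\in I_j}Q^i\in\Lambda$. No carries occur in this sum: bit
$j$ of digit $i$ equals $1$ exactly when $i\in I_j$. No $I_j$ contains both
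$\mu-1$ and $\mu-2$, so the sum lies in $\Gamma$. Also $0\in\Gamma$. By the
definition of $C$ we get
\[
\sum_{x\in T}f(x)p(x)=\sum_{x\in\F}f(x)\big(1-g(x)^{Q-1}\big)p(x)=0
\]
for every $f\in C$ and every polynomial $p$ of degree less than $\Delta$. Suppose
that $f$ is nonzero at between $1$ and $\Delta$ points of $T$. Then we can choose
$p$ that vanishes at all but exactly one of these points, a contradiction. This
proves~(c).

All the objects are obtained by solving linear systems of size polynomial
in~$\nu$.
\end{proof}

\section{A tight lower bound}\label{sec:lower}

Our reduction passes through an intermediate problem. A \emph{test} on $[q]^k$ is
a pair $(T,L)$ with $T\subseteq[k]$ and $L\subseteq[q]^T$, and its \emph{size} is
$|T|$. A string $z\in[q]^k$ \emph{passes} the test if $z|_T\in L$. It \emph{passes
with error $t$} if $z|_T$ is within distance $t$ of some member of $L$.

We first turn tests into votes. As in~\cite{CKSS}, all votes get the same weight,
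so that distances are governed by intersections. As in~\cite{CLPPS}, we forbid
every local pattern that is far from the allowed ones.

\begin{lemma}\label{lem:votes}
Suppose we are given integers $1\le t\le\tau\le k$ and $d\ge k+q\tau$, and $M$
tests on $[q]^k$ of size at most $\tau$. One can construct an instance $(S,k,d)$
of \MAV with $n\le(k+1)\big(\binom kt+M(q+1)^\tau\big)$ and $m=\Oh(kd)$ such that
\begin{enumerate}[(a)]
\item if some string passes all the tests, then $\OPT\le d$;
\item if $\OPT<d+2t$, then some string passes all the tests with error $3t$.
\end{enumerate}
The running time is polynomial in the stated bounds on $n$ and $m$.
\end{lemma}

\begin{proof}
Let $r=d-k+2t$. The candidates are the elements of $[k]\times[q]$ together with
$k+1$ disjoint \emph{padding blocks} of $r$ candidates each. We call
$\{i\}\times[q]$ the $i$-th \emph{slot}. There are two kinds of \emph{base sets}.
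\begin{itemize}
\item \textbf{(slot sets)} For each $U\subseteq[k]$ with $|U|=t$, take
$U\times[q]$.
\item \textbf{(pattern sets)} Consider a test $(T,L)$, a subset $T'\subseteq T$
and a string $y\in[q]^{T'}$ such that $\hamm(y,y'|_{T'})\ge t$ for all $y'\in L$.
For each such choice take $\{(i,v):i\in T',\ v\in[q],\ v\ne y_i\}$.
\end{itemize}
Each base set has at most $q\tau\le r$ elements. For each base set and each
padding block we create one vote, by extending the base set to size exactly $r$
with candidates from that block. The bounds on $n$, $m$ and the running time
follow. By~\eqref{eq:ham}, every $k$-element set $x$ and every vote $s$ satisfy
\begin{equation}\label{eq:hit}
\hamm(x,s)=d+2t-2|x\cap s|.
\end{equation}

If $z$ passes all the tests, then $x=\{(i,z_i):i\in[k]\}$ has at least $t$
elements in every base set. Together with~\eqref{eq:hit} this gives~(a).

For~(b), let $|x|=k$ and $\hamm(x,S)<d+2t$. By~\eqref{eq:hit}, $x$ intersects
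every vote. It avoids at least one padding block, so it intersects every base set.
The slot sets show that fewer than $t$ slots are disjoint from $x$. Since $|x|=k$,
it follows that fewer than $t$ slots contain two or more elements of $x$. Call $i$
\emph{regular} if the $i$-th slot contains exactly one element of $x$, and let
$(i,z_i)$ be this element. There are fewer than $2t$ other indices $i$, and for
them we choose $z_i$ arbitrarily.

Consider a test $(T,L)$ and let $T'$ be the set of regular indices in $T$. The set
$\{(i,v):i\in T',\ v\ne z_i\}$ is disjoint from $x$, so it is not a pattern set.
Hence some $y'\in L$ differs from $z$ on fewer than $t$ coordinates of $T'$, and
therefore on fewer than $3t$ coordinates of $T$.
\end{proof}

Next we turn a formula into tests. A letter of $[q]$ must carry almost $\log q$
variables, and the tests must be so small that $q\tau$ is negligible compared
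with~$k$.

\begin{lemma}\label{lem:tests}
There are constants $a_0$ and $N_0$ for which the following holds. Let $\varphi$
be a narrow formula on $N\ge N_0$ variables, and let $a\ge a_0$ be an integer with
$q=2^a\le N/\log^6N$. In time $2^{\Oh(N/q+\log^3N)}$ one can compute integers $k$
and $t$ and a family of $2^{\Oh(\log^3N)}$ tests on $[q]^k$ such that
\begin{enumerate}[(a)]
\item $N/a\le k\le(1+10/a)N/a$, every test has size at most
$\tau=\lfloor2k/(qa)\rfloor$, and $1\le t\le\tau$;
\item $t\ge\eta N/a$, where
\[
\eta=\begin{cases}
1/(224\,q\,a^{5.5})&\text{if }a^3\le\log N,\\
1/(q\,a^9)&\text{otherwise;}
\end{cases}
\]
\item if $\varphi$ is satisfiable, then some string passes all the tests;
\item if some string passes all the tests with error $3t$, then $\varphi$ is
satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof we assume that $a_0$ and $N_0$ are sufficiently large. Recall
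that clauses have at most $w=\lfloor\log^2N\rfloor$ literals.

\medskip\noindent\emph{Case 1: $a^3>\log N$.}
Here $w<a^6$, so we can afford to lose a factor of $w$ in the gap. Let
\[
b=\left\lfloor\frac{N}{qa^2w}\right\rfloor,\qquad
t=\left\lfloor\frac{b}{6a}\right\rfloor.
\]
Since $a\le\log N$ and $q\le N/\log^6N$, we have
$b\ge\lfloor\log^2N\rfloor\ge6a$. Split the variables into groups of $(a-2)b$,
filling up the last group with dummy variables. Encode the values of each group by
the map $E$ of Lemma~\ref{lem:gv}, as a block of $b$ letters. The total length $k$
satisfies $N/a\le k\le N/(a-2)+b\le(1+4/a)N/a$.

Each clause gives one test. It reads the blocks of the groups that contain a
variable of the clause, and it allows the encodings of those assignments to these
groups that satisfy the clause. Its size is at most $wb\le k/(qa)$. This gives~(a)
and~(c). Item~(b) follows from
\[
t\ge\frac b{12a}\ge\frac{N}{24qa^3w}\ge\frac{N/a}{24qa^8}\ge\frac{N/a}{qa^9}.
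\]
For~(d), let $z$ pass all the tests with error $3t$, and decode each block of $z$
to a nearest codeword. For each clause, $z$ is within distance $3t\le b/(2a)$ of a
string allowed by its test. This is less than half the distance of $E$, so the
blocks of that string coincide with the decoded ones. Hence the decoded assignment
satisfies the clause.

\medskip\noindent\emph{Case 2: $a^3\le\log N$.}
We begin with the parameters. Let $Q=2^\ell$ be such that $qa\le Q<2qa$. Let $\mu$
be the least integer with $\nu=Q^\mu\ge\sqrt N$, and let
$u=\lceil2.5\log a\rceil$. Then $u\le\ell\le2a$. Uniformly in $a$, we have
$Q=N^{o(1)}$, $\nu=N^{1/2+o(1)}$ and $\mu\ge(\log N)^{2/3}/4$. In particular
$w\le2^{\lfloor\mu/2\rfloor}-2$. Take $\F$, $C$ and $\Delta$ from
Lemma~\ref{lem:code}. Since $(3/4)^{2.5}<1/2$, the dimension $\kappa$ of $C$ is at
least $(1-2/a)\nu$.

Identify the elements of $\F$ with strings of $\sigma=\log\nu$ bits, and put
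\[
b=\left\lceil\frac{\sigma}{a-2}\right\rceil,\quad
J_0=\left\lceil\frac{N}{\kappa\sigma}\right\rceil,\quad
J=J_0+\left\lceil\frac{J_0}a\right\rceil,\quad
k=J\nu b,\quad
t=\left\lfloor\frac{J\Delta b}{28a^2}\right\rfloor.
\]
We have $\sigma\ge a^3/2$. Moreover, $N/(\kappa\sigma)$ is at least
$N^{1/2-o(1)}$ and at most $\Oh(\sqrt N/\log N)$. Therefore $Q\le J\le\nu$ and
\[
b\le\Big(1+\frac4a\Big)\frac\sigma a,\qquad
J_0\le\Big(1+\frac1a\Big)\frac N{\kappa\sigma},\qquad
J\le\Big(1+\frac2a\Big)J_0 .
\]
Together with $\nu/\kappa\le1/(1-2/a)$ this gives $k\le(1+10/a)N/a$. Also
$k\ge J_0\kappa\sigma/a\ge N/a$. Since $J\Delta b=k/(Q2^u)$ and $2^u\le2a^{2.5}$,
we get $1\le t\le\tau$ and
\begin{equation}\label{eq:t}
t\ge\frac{k}{112\,Q\,a^{4.5}}
\ge\max\left\{\frac{N/a}{224\,q\,a^{5.5}},\ \frac{k}{Q(Q-1)}\right\}.
\end{equation}
In particular, (b) holds.

Now we describe the encoding. Let $R$ be the Reed--Solomon code over $\F$ of
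length $J$ and dimension $J_0$. Its distance exceeds $J_0/a\ge J/(2a)$. We
consider matrices over $\F$ with rows indexed by $[J]$ and columns indexed by
$\F$. Let $\mathcal C$ be the tensor product code, whose matrices have all columns
in $R$ and all rows in $C$. Fix an information set $P$ of $C$. The entries in
$[J_0]\times P$ can be chosen freely and hold $J_0\kappa\sigma\ge N$ bits. We
store each variable of $\varphi$ in its own bit among these. For any matrix $A$,
let $\Enc(A)\in[q]^k$ be obtained by padding every entry with zeros to $(a-2)b$
bits and applying the map $E$ of Lemma~\ref{lem:gv}. In this way every coordinate
in $[k]$ belongs to a row and to a column. There are two kinds of tests.
\begin{itemize}
\item \textbf{(row tests)} Partition the rows into $Q$ groups of at most
$\lceil J/Q\rceil\le2J/Q$ rows. For each group, a test reads all coordinates in
its rows and checks that each of these rows encodes a word of $C$.
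\item \textbf{(clause tests)} For each clause, let $W$ be the set of columns that
store its variables, and take $Z,T_0,\dots,T_Q$ from Lemma~\ref{lem:code}. For
each $i$, a test reads all coordinates in the columns $T_i$. It allows the
restrictions of $\Enc(A)$ for those $A\in\mathcal C$ whose stored assignment
satisfies the clause.
\end{itemize}
Every test has size at most $2k/Q$, which completes~(a). If $A\in\mathcal C$
stores a satisfying assignment, then $\Enc(A)$ passes all the tests, which
is~(c).

To prove~(d), let $z$ pass all the tests with error $3t$. The row tests yield a
matrix $A'$ with all rows in $C$ and
\begin{equation}\label{eq:rows}
\hamm(z,\Enc(A'))\le3tQ .
\end{equation}
The columns of $A'$ need not lie in $R$. Replace each of them by a nearest word of
$R$, and call the resulting matrix $A''$. We claim that the assignment stored in
$A''$ satisfies $\varphi$.

Fix a clause and its sets $W,Z,T_0,\dots,T_Q$. The sets $T_i\setminus Z$ are
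pairwise disjoint. So by~\eqref{eq:rows} there is an $i$ such that $z$ and
$\Enc(A')$ differ on at most $3t$ coordinates in the columns $T_i\setminus Z$. The
columns $Z$ contain $J|Z|b\le k/(Q(Q-1))\le t$ coordinates altogether,
by~\eqref{eq:t}. The clause test for $T_i$ yields a matrix $A\in\mathcal C$, whose
stored assignment satisfies the clause, such that $\Enc(A)$ and $z$ differ on at
most $3t$ coordinates in the columns $T_i$. Thus $\Enc(A)$ and $\Enc(A')$ differ
on at most $7t$ coordinates in these columns.

Call a row \emph{bad} if $A$ and $A'$ differ in this row in some column of $T_i$.
Every row of $A-A'$ lies in $C$. By Lemma~\ref{lem:code}(c), a bad row has more
than $\Delta$ differing entries in the columns $T_i$, and each of them accounts
for more than $b/a$ differing coordinates. So the number of bad rows is at most
\[
\frac{7ta}{\Delta b}\le\frac J{4a},
\]
which is less than half the distance of $R$. It follows that $A''$ and $A$ agree
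on all columns of $T_i$. Since $W\subseteq T_i$, the assignment stored in $A''$
satisfies the clause. This proves~(d).

\medskip\noindent\emph{Running time.}
In both cases there are $2^{\Oh(\log^3N)}$ tests. As $b\le\tau$, the table of $E$
is computed in time $q^{\Oh(\tau)}=2^{\Oh(N/q)}$. To list the strings allowed by a
test, we go through the at most $q^\tau$ possible strings and invert $E$ on each
block. What remains is a polynomial-time check. For a clause test in Case~2, we
check by linear algebra that the given columns extend to a matrix of $\mathcal C$,
and we evaluate the clause, whose variables are all stored in these columns.
\end{proof}

\begin{corollary}\label{cor:red}
Let $\varphi$, $N$, $a$, $q$ and $\eta$ be as in Lemma~\ref{lem:tests}, with
$a_0\ge20$, and let $d$ be an integer with $(1+13/a)N/a\le d\le2N/a$. In time
$2^{\Oh(N/q+\log^3N)}$ one can construct an instance $(S,k,d)$ with
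$nm\le2^{N/q+\Oh(\log^3N)}$ such that $\OPT\le d$ if $\varphi$ is satisfiable, and
$\OPT\ge(1+\eta)d$ otherwise.
\end{corollary}

\begin{proof}
We have $k+q\tau\le(1+2/a)k\le(1+13/a)N/a\le d$, so Lemma~\ref{lem:votes} applies
to the tests of Lemma~\ref{lem:tests}. The gap follows from
$2t\ge2\eta N/a\ge\eta d$. For the size, $k\le2N/a$ gives
\[
(q+1)^\tau\le2^{4k/q}\le2^{N/q}
\qquad\text{and}\qquad
\binom kt\le\Big(\frac{ek}{t}\Big)^t
\le\Big(\frac{eqa}2\Big)^{2k/(qa)}\le2^{4k/q}\le2^{N/q}.
\]
Here we used that $(ek/t)^t$ increases with $t$ for $t\le k$.
\end{proof}

The lower bounds now follow by choosing the size of the alphabet.

\begin{theorem}\label{thm:lower}
Assume CNF-SETH.
\begin{enumerate}[(i)]
\item For no $\delta>0$ can \MAV be solved in time $\Ohstar(d^{(1-\delta)d})$.
\item Let $\lambda$ be an unbounded function from positive integers to positive
integers, computable in time polynomial in its argument, with $\lambda(d)\le d$
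and $\lambda(d)\le\lambda(d+1)\le2\lambda(d)$. For no $\delta>0$ can the
$\eps$-gap problem with $\eps=1/\lambda(d)$ be solved in time
$\Ohstar((1/\eps)^{(1-\delta)d})$.
\item There is $\eps_0>0$ such that for no fixed $\eps\in(0,\eps_0)$ can the
$\eps$-gap problem be solved in time
\[
\Oh\left(\left(\frac1{\eps\log^6(1/\eps)}\right)^d(nm)^{1/\sqrt\eps}\right).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Item~(i) follows from~(ii) with $\lambda(d)=d$. For the other two items we show
that the algorithm in question would contradict Lemma~\ref{lem:narrow}. Let
$\varphi$ be a narrow formula on $N$ variables, with $N$ large.

\emph{(ii)} We may assume that $\delta<1$. Let $d$ be the least integer with
$d\log\lambda(d)\ge(1+\delta/2)N$. As $N$ grows, we have $d\to\infty$ and
$d=o(N)$. Minimality of $d$ and the inequality $\lambda(d)\le2\lambda(d-1)$ give
$d\log\lambda(d)=(1+\delta/2+o(1))N$. Put
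$a=\lfloor(1-\delta/4)\log\lambda(d)\rfloor$ and $q=2^a$. Then $a\to\infty$, and
for large $N$
\[
q\le N^{1-\delta/4},\qquad
qa^9<\lambda(d),\qquad
da=\Big(1+\frac\delta4-\frac{\delta^2}8+o(1)\Big)N .
\]
So Corollary~\ref{cor:red} applies, with $\eta\ge1/(qa^9)>1/\lambda(d)$. It
produces an instance in time $2^{o(N)}$. The assumed algorithm then decides
whether $\varphi$ is satisfiable in time
\[
\lambda(d)^{(1-\delta)d}\,2^{o(N)}
=2^{(1-\delta)(1+\delta/2)N+o(N)}=\Oh\big(2^{(1-\delta/2)N}\big).
\]

\emph{(iii)} Let $a$ be the largest integer with $224\cdot2^aa^{5.5}<1/\eps$, and
let $q=2^a$. Then $a\le\log(1/\eps)$ and
$q=\Omega\big(1/(\eps\log^{5.5}(1/\eps))\big)$. Hence, if $\eps_0$ is small
enough, we have $a\ge a_0$,
\[
\frac1{\eps\log^6(1/\eps)}\le2^{a-15}
\qquad\text{and}\qquad
\frac1{q\sqrt\eps}\le\frac1a,
\]
and the construction of Corollary~\ref{cor:red} takes time $\Oh(2^{N/2})$. We
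apply it with $d=\lceil(1+13/a)N/a\rceil$. Since $a$ is a constant, for large $N$
we have $a^3\le\log N$, and so $\eta>\eps$. The assumed algorithm decides whether
$\varphi$ is satisfiable in time
\[
2^{(a-15)d}\cdot2^{N/a+o(N)}
\le2^{(1-15/a)(1+13/a)N+N/a+o(N)}
\le2^{(1-1/a)N+o(N)}.\qedhere
\]
\end{proof}

Some limit on the degree of the polynomial in~(iii) is necessary, because the
problem has a PTAS. Our reductions are deterministic. If CNF-SETH is assumed for
bounded-error randomized algorithms, then Theorem~\ref{thm:lower} holds for such
algorithms as well, by the usual error reduction.

\section{A faster parameterized approximation scheme}\label{sec:alg}

This section is devoted to the matching upper bounds. The exact algorithm is the
case $\eps=0$ of the approximation scheme.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-space algorithm that takes an instance
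$(S,k,d)$ of \MAV and a rational $\eps\ge0$, and either finds a $k$-element set
$x$ with $\hamm(x,S)\le(1+\eps)d$ or correctly reports that $\OPT>d$. Its running
time is $\Ohstar\big(\Phi(\min\{d,2e/\eps\})^d\big)$, where $2e/0=\infty$ and
$\Phi$ is a nondecreasing function with
\[
\Phi(L)\le\max\{16,L\}
\qquad\text{and}\qquad
\Phi(L)\le(1+o(1))\frac{L}{e\ln L}\quad\text{as }L\to\infty.
\]
\end{theorem}

The scheme of~\cite{CKSS} moves between sets of size exactly $k$. Its starting
point may be at distance $2d$ from a solution, which leads to the exponent $2d$.
We keep a set of arbitrary size instead, and use its $k$-completion only to find a
violated vote. The completion is then discarded, so its arbitrary choices never
have to be undone. To save a further logarithmic factor in the base, we first
guess the solution on the positions where two distant votes differ, an idea
familiar from \CS~\cite{MS}.

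We assume $0\le k\le m$ and $1\le d\le m$, as the other cases are trivial.
Complementing all the votes and replacing $k$ by $m-k$ gives an equivalent
instance. So we may also assume that
\[
k\ge\tfrac12\Big(\max_{s\in S}|s|+\min_{s\in S}|s|\Big).
\]
Let $s_1$ be a vote of maximum size, let $s_2$ be a vote farthest from $s_1$, and
let $D=\hamm(s_1,s_2)$. If $D>2d$, then $\OPT>d$ by the triangle inequality. Every
vote $s$ satisfies $|s\setminus s_1|\le|s_1\setminus s|$ and $\hamm(s,s_1)\le D$.
Hence
\begin{equation}\label{eq:sizes}
|s\setminus s_1|\le D/2,\qquad
|s_1\setminus s|\le D,\qquad
|s_1|-k\le\tfrac12\Big(|s_1|-\min_{s'\in S}|s'|\Big)\le D/2 .
\end{equation}

The algorithm is given in Pseudocode~\ref{alg:main}. Each branching step changes
$h=\lfloor\eps d/2\rfloor+1$ positions. The argument $b$ limits the number of
further changes, and $c$ limits the number of further removals.

\begin{algorithm}[t]
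\SetAlgorithmName{Pseudocode}{pseudocode}{List of pseudocodes}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\lIf{$D>2d$}{report NO and halt}
$x\gets$ any $k$-completion of $s_1$\;
\lIf{$\hamm(x,S)\le d$}{output $x$ and halt}
\ForEach{$y\subseteq[m]$ that agrees with $s_1$ wherever $s_1$ and $s_2$ agree}{
  \textsc{Search}$(y,\ d-D/2,\ D)$\;}
report NO\;
\BlankLine
\Proc{\textup{\textsc{Search}}$(y,b,c)$}{
  $x\gets$ any $k$-completion of $y$\;
  \lIf{$\hamm(x,S)\le(1+\eps)d$}{output $x$ and halt}
  $s\gets$ any vote with $\hamm(x,s)>(1+\eps)d$\;
  \If{$|y|\le k$ and $b\ge h$}{
    \lForEach{$h$-element $U\subseteq s\setminus(s_1\cup y)$}{%
      \textsc{Search}$(y\cup U,\ b-h,\ c)$}}
  \If{$|y|>k$ and $\min\{b,c\}\ge h$}{
    \lForEach{$h$-element $U\subseteq(s_1\cap y)\setminus s$}{%
      \textsc{Search}$(y\setminus U,\ b-h,\ c-h)$}}
}
\caption{Exact algorithm ($\eps=0$) and approximation scheme ($\eps>0$).}
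\label{alg:main}
\end{algorithm}

Every set that the algorithm outputs has been checked. So it suffices to show that
there is an output whenever $\OPT\le d$. Fix $x^*$ with $|x^*|=k$ and
$\hamm(x^*,S)\le d$. A call \textsc{Search}$(y,b,c)$ is \emph{good} if
\begin{equation}\label{eq:good}
s_1\cap x^*\subseteq y\subseteq s_1\cup x^*,\qquad
\hamm(y,x^*)\le b,\qquad
|y\setminus x^*|\le c .
\end{equation}

\begin{lemma}\label{lem:start}
If the algorithm reaches its main loop, then one of the calls listed in this loop
is good.
\end{lemma}

\begin{proof}
Let $y$ agree with $x^*$ on the $D$ positions where $s_1$ and $s_2$ differ, and
with $s_1$ elsewhere. The inclusions in~\eqref{eq:good} are clear. On each of
those $D$ positions, $x^*$ differs from exactly one of $s_1$ and $s_2$. Therefore
\[
2d\ge\hamm(x^*,s_1)+\hamm(x^*,s_2)=D+2\hamm(y,x^*),
\]
which is the second condition.

For the third, let $\alpha=|x^*\setminus s_1|$ and $\beta=|s_1\setminus x^*|$, so
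that $\beta-\alpha=|s_1|-k$. A $k$-completion of $s_1$ is within distance
$|\alpha-\beta|+D$ of every vote. The algorithm did not output it, so
\[
|\alpha-\beta|+D>d\ge\alpha+\beta=|\alpha-\beta|+2\min\{\alpha,\beta\}.
\]
Thus $\min\{\alpha,\beta\}<D/2$. By~\eqref{eq:sizes} we also have
$\beta-\alpha\le D/2$. Hence $|y\setminus x^*|\le\beta<D$.
\end{proof}

The next lemma is a one-sided form of the swapping argument in~\cite{CKSS}.

\begin{lemma}\label{lem:step}
In a good call, either the completion $x$ is output or one of the listed recursive
calls is good.
\end{lemma}

\begin{proof}
Suppose that $\hamm(x,s)>(1+\eps)d$. By~\eqref{eq:ham} and $|x|=|x^*|$,
\[
|x\setminus s|-|x^*\setminus s|
=|x^*\cap s|-|x\cap s|
=\tfrac12\big(\hamm(x,s)-\hamm(x^*,s)\big)>\eps d/2 .
\]
This number is an integer, so it is at least $h$. Consequently both
$(x^*\cap s)\setminus x$ and $x\setminus(s\cup x^*)$ have at least $h$ elements.

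If $|y|\le k$, then $y\subseteq x$, so there is an $h$-element set
$U\subseteq(x^*\cap s)\setminus y$. It is disjoint from $s_1$, because
$s_1\cap x^*\subseteq y$. Moreover $b\ge\hamm(y,x^*)\ge h$. So the call with
$y\cup U$ is listed, and it satisfies~\eqref{eq:good}.

If $|y|>k$, then $x\subseteq y$, so there is an $h$-element set
$U\subseteq y\setminus(s\cup x^*)$. It is contained in $s_1$, because
$y\subseteq s_1\cup x^*$. Moreover $\min\{b,c\}\ge|y\setminus x^*|\ge h$. So the
call with $y\setminus U$ is listed, and it satisfies~\eqref{eq:good}.
\end{proof}

The recursion has depth at most $d$. By Lemmas~\ref{lem:start}
and~\ref{lem:step} the algorithm is therefore correct, and it uses polynomial
space.

It remains to bound the running time. Let $\theta=(h!)^{1/h}$ and
$K=\max\{1,D/(2\theta)\}$. By~\eqref{eq:sizes}, a call that adds elements has at
most $(D/2)^h/h!\le K^h$ children, and a call that removes elements has at most
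$D^h/h!\le(2K)^h$ children. The arguments $b$ and $c$ never become negative. By
induction, the recursion tree of \textsc{Search}$(y,b,c)$ has at most $K^b2^c$
leaves. The main loop makes at most $2^D$ calls. Writing $\rho=D/(2d)\in[0,1]$, we
bound the total number of leaves by
\[
4^DK^{d-D/2}
=\Big(16^\rho\max\{1,\rho d/\theta\}^{1-\rho}\Big)^d\le\Phi(d/\theta)^d,
\]
where
\[
\Phi(L)=\max_{0\le\rho\le1}16^\rho\max\{1,\rho L\}^{1-\rho}.
\]
Since $\theta\ge1$ and $\theta\ge h/e>\eps d/(2e)$, we have
$d/\theta\le\min\{d,2e/\eps\}$. The function $\Phi$ is nondecreasing. It is at
most $\max\{16,L\}$, because the maximized expression is a weighted geometric mean
of two numbers that obey this bound.

Finally, let $L\to\infty$. If $\rho L\le1$, the expression is at most $16$. If
$\rho\ge1/\sqrt{\ln L}$, it is at most
$16L^{1-\rho}\le16Le^{-\sqrt{\ln L}}=o(L/\ln L)$. For the remaining values of
$\rho$ it equals
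\[
\Big(\frac{16}\rho\Big)^{\rho}\cdot L\cdot\rho L^{-\rho}
\le(1+o(1))\frac{L}{e\ln L},
\]
since $(16/\rho)^\rho\to1$ as $\rho\to0$, and $\rho L^{-\rho}$ is largest at
$\rho=1/\ln L$. Theorem~\ref{thm:alg} is proved.

\section{Further research}\label{sec:further}

Under CNF-SETH our results settle the exponents, but not the lower-order factors.
For fixed $\eps$, the upper and lower bounds on the base differ by a factor of
$\Oh(\log^5(1/\eps))$, and we do not know the right power of the logarithm. For
the exact problem, Theorem~\ref{thm:lower} does not exclude a running time such as
$\Ohstar((d/\log^2d)^d)$. It would also be interesting to derive
Theorem~\ref{thm:lower}(iii) from the hypothesis of~\cite{CDL}, which allows
exponentially many clauses. Our approach would need a version of
Lemma~\ref{lem:code} in which $W$ may be a small constant fraction of all
coordinates.

\end{document}
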